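\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{center}\large\bf
Spontaneous cavitation and non-uniqueness for\\
degenerate compressible Navier-Stokes equations
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnote[0]{{\it Mathematics Subject Classification}: 35Q30, 35A02, 76N10.
{\it Keywords}: Degenerate viscosity; cavitation; weak-strong uniqueness.}

\vskip5mm

\begin{center}
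\begin{minipage}{135mm}
\footnotesize
{\sc Abstract.}
For the three-dimensional Navier-Stokes-Fourier system with viscosities proportional to $\rho^\alpha$, we prove that an open set of smooth data with positive density gives rise to uncountably many bounded weak solutions satisfying the energy and entropy equalities. These solutions open a vacuum layer along a surface under tension. We also prove that radial classical solutions under compression are unique among radial weak solutions.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{The equations}
The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous, heat-conducting ideal gas in $\R^3$ obey
\begin{equation}\label{cNS}\tag{cNS}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)=\dv\sigma,\\
\partial_tE+\dv(Eu)-\kappa\Delta\theta=\dv(\sigma u).
\end{cases}
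\end{equation}
Here $E=\rho(\frac12|u|^2+C_V\theta)$ is the energy density and $\sigma=\tau-p\,\Id$ is the total stress, with pressure $p=R\rho\theta$. The constants $C_V,R,\kappa$ are positive. As in \cite{GIL1}, the viscous stress degenerates at vacuum:
\begin{equation}\label{law}
\tau=\rho^\alpha S(\nabla u),\qquad S(H)=\mu_0(H+H^T)+\lambda_0(\operatorname{tr}H)\Id,
\end{equation}
where $\alpha>0$, $\mu_0>0$ and $2\mu_0+3\lambda_0\geq0$. We write $\Phi=\tau:\nabla u\geq0$ for the dissipation and $s=C_V\log\theta-R\log\rho$ for the entropy. The second law of thermodynamics is
\begin{equation}\label{entropy}
\partial_t(\rho s)+\dv(\rho su)-\kappa\Delta\log\theta\geq\frac{\Phi}{\theta}+\kappa|\nabla\log\theta|^2.
\end{equation}
All initial data will be smooth and free of vacuum: for some constants $\rho_\infty,\theta_\infty>0$,
\begin{equation}\label{data}
\rho_0>0,\qquad\theta_0>0,\qquad(\rho_0-\rho_\infty,\,u_0,\,\theta_0-\theta_\infty)\in H^k(\R^3)\quad\text{for all }k.
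\end{equation}
Their stress is denoted by $\sigma_0$.

\begin{defn}\label{adm}
An \emph{admissible solution} on $[0,T]$ is a triple $(\rho,u,\theta)$ with $\rho\geq0$, $\theta>0$ and
\[
\rho,\ u,\ \theta,\ \theta^{-1}\in L^\infty_{t,x},\qquad\rho-\rho_\infty\in L^\infty_tL^2_x,\qquad u,\ \theta-\theta_\infty\in L^2_tH^1_x,
\]
which satisfies \eqref{cNS} and \eqref{entropy}, initial values included, in the sense of distributions. It is \emph{classical} if $\rho$ is bounded away from zero and $(\rho-\rho_\infty,u,\theta-\theta_\infty)\in C^1([0,T];H^k)$ for all $k$.
\end{defn}

These requirements are much stronger than those of the usual existence theories. All unknowns are bounded, $\nabla u$ is square integrable even in the vacuum, and energy is conserved locally. The question we address is whether they determine the solution.

\subsection{Background}
\subsubsection{Weak solutions}
For constant viscosities, global weak solutions of the barotropic equations were constructed by P.-L. Lions \cite{Li} and by E. Feireisl, A. Novotn\'y and H. Petzeltov\'a \cite{FNP}. A basic justification of this notion of solution is \emph{weak-strong uniqueness}: a weak solution agrees with the classical solution as long as the latter exists. See P. Germain \cite{G} and E. Feireisl, B. J. Jin and A. Novotn\'y \cite{FJN}, and, for heat-conducting fluids, E. Feireisl and A. Novotn\'y \cite{FN}. Non-uniqueness from smooth data, such as the recent result \cite{X} for the rest state, can thus only occur outside the classes covered by these theorems. In dimension one, D. Hoff and J. Smoller \cite{HS} also showed that weak solutions cannot create vacuum regions.

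Viscosities that vanish with the density were advocated by T.-P. Liu, Z. Xin and T. Yang \cite{LXY} as a better model near vacuum. When the Lam\'e coefficients satisfy a particular algebraic relation, there is a further entropy, due to D. Bresch and B. Desjardins \cite{BDL,BD}, which controls a gradient of the density. It underlies the existence theorems of A. Vasseur and C. Yu \cite{VY} and of J. Li and Z. Xin \cite{LX}. It also underlies the weak-strong uniqueness result of D. Bresch, P. Noble and J.-P. Vila \cite{BNV} for barotropic flows with viscosity proportional to $\rho$. No such entropy is known for general $(\mu_0,\lambda_0)$. To our knowledge, it was not known whether the balance laws of thermodynamics imply weak-strong uniqueness for \eqref{law}.

\subsubsection{Self-similar solutions}
P. Germain, T. Iwabuchi and T. L\'eger \cite{GIL1} constructed small radial expanders of \eqref{cNS} with vacuum at the origin, and excluded small cavitating shrinkers. The case of constant viscosities is treated in \cite{GI,GIL2}. Those expanders issue from data that are singular at the origin. For incompressible fluids, expanders from singular data are the basis of the non-uniqueness program of H. Jia and V. \v Sver\'ak \cite{JS}; see also \cite{ABC}. From smooth data, compressible flows can implode in finite time \cite{MRRS,CLZ,GH}, while for some degenerate viscosities large radial barotropic flows remain regular \cite{CZZ}.

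The closest antecedent of the present work lies in elastodynamics. K. A. Pericak-Spector and S. J. Spector \cite{PS} showed that a homogeneously stretched body admits a second, self-similar, motion in which a cavity opens. See J. Giesselmann and A. Tzavaras \cite{GT} for a discussion of its admissibility and for one-dimensional fracture. That a viscous fluid should cavitate where its total stress is tensile was proposed on physical grounds by D. D. Joseph \cite{Jo}.

\subsection{Results}
We show that weak-strong uniqueness fails for \eqref{cNS}, for all values of the parameters, and that the failure is governed by tension. The solutions are constructed in Section \ref{sec:exist}, where a more precise statement can be found.

\begin{thm}\label{thm:nonuniq}
Let the data satisfy \eqref{data}. Assume that there is a smooth closed surface $\Gamma\subset\R^3$, with unit normal $n$, such that
\begin{equation}\label{tension}
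\sigma_0n\cdot n>0\quad\text{on }\Gamma.
\end{equation}
Then, for some $T>0$, there are uncountably many admissible solutions on $[0,T]$ with these data. Each satisfies \eqref{entropy} with equality, and has at time $t$ a vacuum region of volume comparable to $t^{3/2}$.
\end{thm}

No symmetry, smallness or external force is involved. Condition \eqref{tension} holds on small spheres as soon as $\sigma_0$ is positive definite at one point. It is stable under $C^1$ perturbations of the data. It can also be achieved by modifying the velocity of any datum \eqref{data}, the rest state included, by an arbitrarily small amount in $H^r$, $r<5/2$ (Remark \ref{rem:dense}).

In Section \ref{sec:uniq} we prove a converse. We write $e=x/|x|$.

\begin{thm}\label{thm:radial}
Let $(\bar\rho,\bar u,\bar\theta)$ be a radial classical solution on $[0,T]$, with stress $\bar\sigma$.
\begin{enumerate}
\item[(i)] If $\bar\sigma e\cdot e<0$ on $[0,T]\times\R^3$, it is the only radial admissible solution with its data.
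\item[(ii)] If $\bar\sigma e\cdot e>0$ at some point $(t_0,x_0)$ with $t_0<T$, another radial admissible solution branches off at time $t_0$.
\end{enumerate}
\end{thm}

The mechanism is as follows. Since $\sigma=0$ in the vacuum, the weak formulation allows us to cut the gas along $\Gamma$ and to let both faces move freely, provided that they do not overlap. Cutting releases the stress, and the gas responds through a forward self-similar boundary layer of thickness $\sqrt t$. Under \eqref{tension}, each face then recedes at a speed of order $\sqrt t$. The gap has width $t^{3/2}$, which is just large enough for $\nabla u$ to be square integrable across it with room to spare.

Stress-free boundary problems for viscous gases are classical \cite{Ta,SV}, and we use the same Lagrangian approach. Three points require a new argument. The data violate the boundary condition, the two faces are initially in contact, and heat is conducted through a gap that has no heat capacity.

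\begin{rem}
Our solutions are local in time and their density is discontinuous. They therefore have infinite Bresch-Desjardins entropy and lie outside the classes of \cite{VY,LX,BNV}. Theorem \ref{thm:nonuniq} shows that some additional condition of this kind is indispensable. We do not know whether, without symmetry, one positive eigenvalue of $\sigma_0$ suffices for non-uniqueness, or whether $\bar\sigma<0$ suffices for uniqueness.
\end{rem}

\section{Existence of cavitating solutions}\label{sec:exist}

This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
Let the data satisfy \eqref{data}. Let $\Gamma$ be a smooth, compact, connected surface without boundary, with outer normal $n$, on which \eqref{tension} holds. Set
\[
b=\frac{2\,\sigma_0n\cdot n}{\sqrt{\pi(2\mu_0+\lambda_0)\rho_0^{1+\alpha}}}>0\quad\text{on }\Gamma.
\]
Then there exist $T>0$ and an admissible solution on $[0,T]$, satisfying \eqref{entropy} with equality, with the following properties.

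For $0<t\leq T$ the density vanishes on an open set $G(t)$ and is at least $\frac12\inf\rho_0$ elsewhere. The set $G(t)$ lies within distance $O(t)$ of $\Gamma$, and $|G(t)|\simeq t^{3/2}$. It is bounded by two material surfaces $X^\pm(t,\Gamma)$, and
\begin{equation}\label{gap}
\big(X^+(t,\xi)-X^-(t,\xi)\big)\cdot n(\xi)=\tfrac43b(\xi)\,t^{3/2}+O(t^{19/12}),\qquad\xi\in\Gamma.
\end{equation}
If the data are radial and $\Gamma$ is a sphere centered at the origin, the solution is radial.
\end{thm}

We first write the problem in Lagrangian variables and construct the boundary layer. We then show that every velocity close to this layer opens a gap and determines a temperature, and we conclude by a fixed point argument. Implicit constants depend on the data, on $\Gamma$ and on the physical constants, but not on $t$ or $T$. The time $T\leq1$ is taken as small as needed.

\subsection{Lagrangian formulation}
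Let $\Omega^-$ and $\Omega^+$ be the inside and the outside of $\Gamma$, and let $\Omega=\Omega^-\cup\Omega^+$. Functions on $\Omega$ need not match across $\Gamma$, so we regard $\partial\Omega$ as two copies of $\Gamma$. The outer normal is $N=\mp n$ on $\partial\Omega^\pm$. Unless otherwise indicated, spatial norms in this section are taken over $\Omega$.

For a Lagrangian velocity $v(t,x)$, $x\in\Omega$, we set
\[
X=x+\int_0^tv\,dt',\qquad B=\nabla X-\Id,\qquad J=\det(\Id+B),
\]
and we denote by $X^\pm$ the restriction of $X$ to $\overline{\Omega^\pm}$. The Eulerian unknowns will be related to these by
\begin{equation}\label{euler}
\rho(t,X)=\rho_0/J,\qquad u(t,X)=v,\qquad\theta(t,X)=\Theta.
\end{equation}
With $\Sigma=J\,\sigma(t,X)(\Id+B)^{-T}$, the momentum equation with stress-free faces reads
\begin{equation}\label{mom}
\rho_0\partial_tv=\dv\Sigma\ \text{ in }\Omega,\qquad\Sigma N=0\ \text{ on }\partial\Omega,\qquad v(0)=u_0.
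\end{equation}
We decompose $\Sigma=\sigma_0+\rho_0^\alpha S(\nabla v-\nabla u_0)+F$, where
\begin{equation}\label{F}
F=\rho_0^\alpha\,\mathcal N(B)\nabla v-R\rho_0\big(\Theta(\Id+B)^{-T}-\theta_0\Id\big)
\end{equation}
and
\[
\mathcal N(B)H=J^{1-\alpha}S\big(H(\Id+B)^{-1}\big)(\Id+B)^{-T}-S(H).
\]
The linear map $\mathcal N(B)$ depends smoothly on $B$ near $0$, and $\mathcal N(0)=0$. Finally, let
\[
\cL w=\dv\big(\rho_0^\alpha S(\nabla w)\big),\qquad\cT w=\rho_0^\alpha S(\nabla w)N.
\]

\subsection{The self-similar boundary layer}
Let $d(x)=\operatorname{dist}(x,\Gamma)$. For some $\delta_0>0$, the function $d$ is smooth on $\overline{\Omega^\pm}\cap\{d\leq2\delta_0\}$. We denote by $\cS_k$ the space of functions
\[
t^{k/2}\,V\Big(x,\frac{d(x)}{\sqrt t}\Big),
\]
where $V(x,z)$ is smooth on $\overline{\Omega^\pm}\times[0,\infty)$, vanishes for $d(x)\geq\delta_0$, and decreases rapidly in $z$ together with all its derivatives. Then $\partial_t\cS_k\subset\cS_{k-2}$ and $\nabla\cS_k\subset\cS_{k-1}+\cS_k$. Moreover,
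\begin{equation}\label{Sk}
\|W(t)\|_{L^\infty}\lesssim t^{k/2},\qquad\|W(t)\|_{L^2}\lesssim t^{k/2+1/4}\qquad\text{for }W\in\cS_k.
\end{equation}

\begin{lem}\label{lem:layer}
There exist $W\in\cS_1+\cS_2+\cS_3$ and a smooth function $g_*$ on $\partial\Omega$ such that $\rho_0\partial_tW-\cL W\in\cS_2+\cS_3$ and, on $\partial\Omega$,
\[
\cT W=-\sigma_0N+t^{3/2}g_*,\qquad W\cdot N=-b\sqrt t+O(t).
\]
\end{lem}

\begin{proof}
Let $M=\rho_0^\alpha\big(\mu_0\Id+(\mu_0+\lambda_0)\nabla d\otimes\nabla d\big)$, and note that $\nabla d=-N$ on $\partial\Omega$. For $W_k\in\cS_k$ with profile $V_k$, the chain rule gives
\begin{align*}
\rho_0\partial_tW_k-\cL W_k&=t^{\frac k2-1}P_kV_k+t^{\frac{k-1}2}QV_k+t^{\frac k2}Q'V_k,\\
\cT W_k&=-t^{\frac{k-1}2}M\partial_zV_k(\cdot,0)+t^{\frac k2}\,\cT\big(V_k(\cdot,0)\big).
\end{align*}
Here $P_k=\frac{\rho_0}2(k-z\partial_z)-M\partial_z^2$, and $Q,Q'$ are differential operators with smooth coefficients.

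\smallskip\noindent\underline{The profile equation}:
We claim that, for $k\geq1$, the equation $P_kV=f$ with $M\partial_zV(x,0)$ prescribed has a unique rapidly decreasing solution, and that it is smooth in $x$. Split $V$ into its components along $\nabla d$ and orthogonal to it. On these, $M$ acts as $\rho_0a$, with $a=(2\mu_0+\lambda_0)\rho_0^{\alpha-1}$ and $a=\mu_0\rho_0^{\alpha-1}$ respectively. In the variable $z/\sqrt a$ the equation takes the form
\[
V''+\tfrac z2V'-\tfrac k2V=-\tilde f,
\]
and $x$ appears only in the data. Extend $\tilde f$ to a Schwartz function on $\R$, by a continuous linear operator. A Schwartz solution is given on the Fourier side by
\[
\widehat V(\zeta)=2\int_0^1r^ke^{-\zeta^2(1-r^2)}\,\widehat{\tilde f}(r\zeta)\,dr.
\]
The homogeneous solutions are spanned by a polynomial of degree $k$ and by
\[
E_k(z)=\int_z^\infty(r-z)^ke^{-r^2/4}\,dr.
\]
Since $E_k$ decreases rapidly and $E_k'(0)\neq0$, the claim follows.

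\smallskip\noindent\underline{The expansion}:
We extend boundary data constantly along normals and cut them off by a function of $d$. We then solve successively
\[
P_1V_1=0,\qquad P_2V_2=-QV_1,\qquad P_3V_3=-QV_2-Q'V_1,
\]
with $M\partial_zV_1=\sigma_0N$ and $M\partial_zV_k=\cT V_{k-1}$, $k=2,3$, at $z=0$, $x\in\partial\Omega$. The sum $W=W_1+W_2+W_3$ has the first two properties. For the third, $V_1\cdot N$ is a multiple of $E_1(z/\sqrt a)$ with $a=(2\mu_0+\lambda_0)\rho_0^{\alpha-1}$. As $E_1(0)=2$ and $E_1'(0)=-\sqrt\pi$, we find on $\partial\Omega$
\[
V_1(x,0)\cdot N=-\frac{2\,\sigma_0N\cdot N}{\rho_0\sqrt{\pi a}}=-b.\qedhere
\]
\end{proof}

Let $u_1=\rho_0^{-1}\dv\sigma_0$, which belongs to every $H^k(\R^3)$. We look for $v$ in the form
\begin{equation}\label{ansatz}
v=u_0+tu_1+W+w.
\end{equation}
Then \eqref{mom} becomes
\begin{equation}\label{weq}
\rho_0\partial_tw-\cL w=f+\dv F\ \text{ in }\Omega,\qquad\cT w=g-FN\ \text{ on }\partial\Omega,\qquad w(0)=0,
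\end{equation}
where $f=t\cL u_1-(\rho_0\partial_tW-\cL W)$ and $g=-t\cT u_1-t^{3/2}g_*$. Both vanish at $t=0$, and by \eqref{Sk},
\begin{equation}\label{fg}
\|f\|_{H^1}+\|\partial_tf\|_{L^2}+\|g\|_{H^{3/2}(\partial\Omega)}+\|\partial_tg\|_{H^{3/2}(\partial\Omega)}\lesssim1.
\end{equation}

\subsection{The linear problem}
We use the norms
\begin{align*}
\|w\|_t&=\|w\|_{L^2(0,t;H^3)}+\|\partial_tw\|_{L^2(0,t;H^1)}+\|\partial_tw\|_{L^\infty(0,t;L^2)},\\
[F]_t&=\|F\|_{L^2(0,t;H^2)}+\|\partial_tF\|_{L^2(0,t;L^2)}.
\end{align*}

\begin{lem}\label{lem:lin}
If $[F]_T<\infty$ and $F(0)=0$, then \eqref{weq} has a unique solution in $L^2_tH^1\cap H^1_tL^2$. It satisfies $\|w\|_t\lesssim t^{1/2}+[F]_t$ for all $t\leq T$.
\end{lem}

\begin{proof}
The form $A(w,\varphi)=\int_\Omega\rho_0^\alpha S(\nabla w):\nabla\varphi$ satisfies
\[
A(w,w)\geq c\|w\|_{H^1}^2-C\|w\|_{L^2}^2.
\]
This is Korn's inequality, in its trace-free version \cite{Dain} if $2\mu_0+3\lambda_0=0$. The weak form of \eqref{weq} is
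\[
\int_\Omega\rho_0\partial_tw\cdot\varphi+A(w,\varphi)=\ell(t)\varphi:=\int_\Omega(f\cdot\varphi-F:\nabla\varphi)+\int_{\partial\Omega}g\cdot\varphi,\qquad\varphi\in H^1(\Omega).
\]
Uniqueness follows by taking $\varphi=w$. We have $\ell(0)=0$ and $\|\ell'\|_{L^2(0,t;(H^1)^*)}\lesssim t^{1/2}+[F]_t$. Solve the same problem with right-hand side $\ell'$ and zero initial value, in $L^2_tH^1\cap C_tL^2$, and let $w$ be the time primitive of the solution. Then $w$ solves \eqref{weq}, and the energy estimate gives the bounds on $\partial_tw$. The remaining bound follows from elliptic regularity at fixed time:
\[
\|w\|_{H^3}\lesssim\|w\|_{H^1}+\|\partial_tw\|_{H^1}+\|f\|_{H^1}+\|F\|_{H^2}+\|g\|_{H^{3/2}(\partial\Omega)}.\qedhere
\]
\end{proof}

We will look for $w$ in the set
\[
\cK=\big\{w:\ w(0)=0,\ \|w\|_t\leq t^{1/3}\text{ for all }0<t\leq T\big\}.
\]
For $w\in\cK$ we have $\|w(t)\|_{L^2}\leq t\|w\|_t$. Applying an extension operator and integrating $\frac d{dt}\|w\|_{H^2(\R^3)}^2$, we also get $\|w(t)\|_{H^2}\lesssim\|w\|_t$. Agmon's inequality then gives
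\begin{equation}\label{wsup}
\|w(t)\|_{L^\infty}\lesssim\|w(t)\|_{L^2}^{1/4}\|w(t)\|_{H^2}^{3/4}\lesssim t^{7/12}.
\end{equation}
Since $7/12>1/2$, the layer $W$ dominates $w$ on the boundary. By \eqref{Sk}, the velocity \eqref{ansatz} satisfies
\begin{equation}\label{vbounds}
\begin{gathered}
\|v\|_{L^\infty}+\|v\|_{H^1}+\|\nabla v\|_{L^4}\lesssim1,\qquad\|\nabla v\|_{L^\infty}\lesssim1+\|w\|_{H^3},\\
\|\nabla v\|_{H^2}\lesssim t^{-3/4}+\|w\|_{H^3},\qquad\|\nabla\partial_tv\|_{L^2}\lesssim t^{-3/4}+\|\partial_tw\|_{H^1}.
\end{gathered}
\end{equation}
Since $\int_0^t\|w\|_{H^3}\leq t^{5/6}$, it follows that
\begin{equation}\label{Bbounds}
\|B(t)\|_{L^\infty}\lesssim t^{5/6},\qquad\|B(t)\|_{H^2}\lesssim t^{1/4}.
\end{equation}
In particular $\frac12\leq J\leq2$.

\subsection{Opening of the cavity}

\begin{lem}\label{lem:geo}
Let $w\in\cK$ and $0<t\leq T$. The maps $X^\pm(t,\cdot)$ are bi-Lipschitz, they satisfy \eqref{gap}, and
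\begin{equation}\label{sep}
|X^+(t,x^+)-X^-(t,x^-)|\gtrsim|x^+-x^-|+t^{3/2}\qquad\text{for all }x^\pm\in\overline{\Omega^\pm}.
\end{equation}
The complement $G(t)$ of their images is open, lies within distance $O(t)$ of $\Gamma$, and has volume $|G(t)|\simeq t^{3/2}$.
\end{lem}

\begin{proof}
Let $\bar X=x+tu_0+\frac{t^2}2u_1$, a diffeomorphism of $\R^3$. On $\overline{\Omega^\pm}$, the function $X^\pm-\bar X$ is $O(t^{3/2})$ by \eqref{Sk} and \eqref{wsup}. Its Lipschitz constant is $O(t^{5/6})$ by \eqref{Bbounds}, because $\Omega^\pm$ has a smooth compact boundary. Extending it to $\R^3$ with the same bounds, we extend $X^\pm$ to a bi-Lipschitz homeomorphism of $\R^3$. Formula \eqref{gap} follows from Lemma \ref{lem:layer} and \eqref{wsup}.

Let $x^\pm\in\overline{\Omega^\pm}$ and $l=|x^+-x^-|$. The segment $[x^-,x^+]$ meets $\Gamma$ at a point $\xi$, and
\[
X^+(x^+)-X^-(x^-)=x^+-x^-+\big(X^+(\xi)-X^-(\xi)\big)+O(t^{5/6}l).
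\]
The middle term has size at most $C_1t^{3/2}$. If $l\geq4C_1t^{3/2}$, the left-hand side therefore has size at least $l/2$. If $l<4C_1t^{3/2}$, we take the scalar product with $n(\xi)$. Since $\Gamma$ is smooth, $(x^+-x^-)\cdot n(\xi)\geq-Cl^2$. By \eqref{gap} the scalar product is thus at least $(\min b)\,t^{3/2}$. This proves \eqref{sep}.

The preimages of a point $y$ under $\bar X$ and under the extension of $X^\pm$ differ by $O(t^{3/2})$. Hence, if $\bar X^{-1}(y)\in\Omega^\pm$ is at distance more than $Ct^{3/2}$ from $\Gamma$, then $y\in X^\pm(\Omega^\pm)$. This locates $G(t)$ and gives $|G(t)|\lesssim t^{3/2}$. Conversely, by \eqref{sep}, $G(t)$ contains every point outside $X^-(\overline{\Omega^-})$ within distance $ct^{3/2}$ of that set. The Brunn-Minkowski inequality gives $|G(t)|\gtrsim t^{3/2}$.
\end{proof}

For $w\in\cK$ we can now define $\rho$ and $u$ outside $G(t)$ by \eqref{euler}. We set $\rho=0$ in $G(t)$, so that $\rho u$, $\rho\dv u$ and $\Phi$ are defined on all of $\R^3$ and vanish in $G(t)$.

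\subsection{The temperature}
The temperature has to be found on all of $\R^3$. With $\Theta=\theta(t,X)$, its equation is
\begin{equation}\label{heat}
C_V\int_\Omega\rho_0\,\partial_t\Theta\,\psi(X)\,dx+\kappa\int_{\R^3}\nabla\theta\cdot\nabla\psi=\int_{\R^3}(\Phi-R\rho\theta\dv u)\,\psi
\end{equation}
for almost every $t$ and all $\psi\in H^1(\R^3)$, together with $\Theta(0)=\theta_0$.

\begin{lem}\label{lem:heat}
Let $w\in\cK$. There is a unique solution of \eqref{heat} with $\theta-\theta_0\in L^2_tH^1(\R^3)$ and $\partial_t\Theta\in L^2_tL^2(\Omega)$. It satisfies $\theta\simeq1$ and
\begin{equation}\label{heatest}
\|\theta-\theta_0\|_{L^2(0,t;H^2(\R^3))}+[\Theta-\theta_0]_t\lesssim t^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
\underline{Existence}:
For $0<\varepsilon<1$, we solve for $\vartheta=\theta-\theta_0$ on $\R^3$ the problem
\begin{equation}\label{heateps}
C_V(\rho+\varepsilon)\partial_t\vartheta-\kappa\Delta\vartheta=\kappa\Delta\theta_0+h,\qquad\vartheta(0)=0,
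\end{equation}
where $h=\Phi-C_V\rho u\cdot\nabla\theta-R\rho\theta\dv u$. The function $h$ vanishes in $G(t)$. By \eqref{vbounds},
\[
\|h\|_{L^2(\R^3)}\lesssim1+\|\vartheta\|_{H^1(\R^3)}.
\]
The coefficient $\rho+\varepsilon$ is only measurable, but multiplication by $\partial_t\vartheta$ gives an a priori estimate in $H^1_tL^2\cap L^2_tH^2$. The method of continuity therefore provides a solution in this space.

To obtain bounds independent of $\varepsilon$, let
\[
I(t)=\int_0^t\!\!\int_{\R^3}(\rho+\varepsilon)|\partial_t\vartheta|^2+\sup_{t'\leq t}\|\nabla\vartheta(t')\|_{L^2(\R^3)}^2.
\]
Outside $G(t)$, we estimate $\vartheta(t)$ by integrating $\partial_t\vartheta+u\cdot\nabla\vartheta$ along trajectories. In $G(t)$, we use $\|\vartheta\|_{L^2(G)}\leq|G|^{1/3}\|\vartheta\|_{L^6}$ and Lemma \ref{lem:geo}. Together, these give
\[
\|\vartheta(t)\|_{L^2(\R^3)}\lesssim t^{1/2}I(t)^{1/2}.
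\]
Multiplying \eqref{heateps} by $\partial_t\vartheta$, we obtain
\[
C_V\int_0^t\!\!\int(\rho+\varepsilon)|\partial_t\vartheta|^2+\frac\kappa2\|\nabla\vartheta(t)\|_{L^2}^2=\kappa\int\Delta\theta_0\,\vartheta(t)+\int_0^t\!\!\int h\,\partial_t\vartheta.
\]
As $\rho\gtrsim1$ wherever $h\neq0$, we deduce $I\lesssim t^{1/2}(1+I^{1/2})I^{1/2}$, and hence $I(t)\lesssim t$. Equation \eqref{heateps} then gives $\|\vartheta\|_{L^2(0,t;H^2(\R^3))}\lesssim t^{1/2}$.

By the chain rule and \eqref{Bbounds}, which bounds $\nabla^2X$ in $L^4$,
\[
\|\Theta-\theta_0\|_{H^2}\lesssim1+\|\vartheta\|_{H^2(\R^3)},\qquad\partial_t\Theta=(\partial_t\theta+u\cdot\nabla\theta)(t,X).
\]
So \eqref{heatest} holds uniformly in $\varepsilon$. Since $\varepsilon\partial_t\vartheta\to0$ in $L^2_{t,x}$, any weak limit as $\varepsilon\to0$ solves \eqref{heat}.

\smallskip\noindent\underline{Uniqueness and pointwise bounds}:
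Let $m(t)=\|\dv u\|_{L^\infty(\R^3\setminus G)}$ and $q(t)=\|\Phi/\rho\|_{L^\infty(\R^3\setminus G)}$. Both are bounded in $L^1(0,T)$ by \eqref{vbounds}. Define $\theta_\pm(t)$ by
\[
C_V\theta_+'=Rm\theta_++q,\quad\theta_+(0)=2\sup\theta_0,\qquad C_V\theta_-'=-Rm\theta_-,\quad\theta_-(0)=\tfrac12\inf\theta_0.
\]
Let $\psi$ be $(\theta-\theta_+)_+$, or $(\theta_--\theta)_+$, or the difference of two solutions. In each case $\psi\in H^1(\R^3)$, and \eqref{heat} yields
\[
\frac{C_V}2\frac d{dt}\int_\Omega\rho_0\,\psi(t,X)^2+\kappa\int_{\R^3}|\nabla\psi|^2\leq Rm\int_\Omega\rho_0\,\psi(t,X)^2.
\]
By Gronwall's lemma, $\psi$ vanishes outside $G(t)$ and $\nabla\psi=0$ on $\R^3$. Thus $\psi=0$.
\end{proof}

\subsection{Local existence}
Given $w\in\cK$, define $v$ by \eqref{ansatz}, $\Theta$ by Lemma \ref{lem:heat} and $F$ by \eqref{F}. Let $\Psi(w)$ be the corresponding solution of the linear problem \eqref{weq}.

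\begin{lem}\label{lem:fix}
If $T$ is small enough, $\Psi$ has a fixed point in $\cK$.
\end{lem}

\begin{proof}
\underline{Stabilization}:
The standard product and composition estimates in $H^2\cap L^\infty$, together with \eqref{vbounds} and \eqref{Bbounds}, give
\begin{align*}
\|\mathcal N(B)\nabla v\|_{H^2}&\lesssim\|B\|_{L^\infty}\|\nabla v\|_{H^2}+\|B\|_{H^2}\|\nabla v\|_{L^\infty}\lesssim1+t^{1/4}\|w\|_{H^3},\\
\|\partial_t(\mathcal N(B)\nabla v)\|_{L^2}&\lesssim\|\nabla v\|_{L^4}^2+\|B\|_{L^\infty}\|\nabla\partial_tv\|_{L^2}\lesssim1+t^{5/6}\|\partial_tw\|_{H^1}.
\end{align*}
Let $F_p$ be the second term in \eqref{F}. Since $\Theta$ is bounded,
\[
\|F_p\|_{H^2}\lesssim\|\Theta-\theta_0\|_{H^2}+\|B\|_{H^2},\qquad\|\partial_tF_p\|_{L^2}\lesssim\|\partial_t\Theta\|_{L^2}+\|\nabla v\|_{L^2}.
\]
Using $\|w\|_t\leq t^{1/3}$ and \eqref{heatest}, we get $[F]_t\lesssim t^{1/2}$. Moreover $F(0)=0$. By Lemma \ref{lem:lin},
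\[
\|\Psi(w)\|_t\leq Ct^{1/2}\leq t^{1/3}\qquad\text{for }t\leq T.
\]

\smallskip\noindent\underline{Continuity}:
The set $\cK$ is nonempty, convex, closed and bounded in the separable Hilbert space $L^2_tH^3\cap H^1_tH^1$. It is thus compact and metrizable for the weak topology. By the Schauder-Tychonoff theorem, it suffices to show that $\Psi$ is weakly sequentially continuous.

Let $w_j\rightharpoonup w$ in $\cK$. By the Aubin-Lions lemma, $w_j\to w$ in $L^2_tC^1$ on bounded subsets of $\overline{\Omega^\pm}$. Hence $X_j\to X$ and $B_j\to B$ uniformly on such sets. By \eqref{heatest}, along a subsequence, $\theta_j-\theta_0\rightharpoonup\theta-\theta_0$ in $L^2_tH^2(\R^3)$, while $\Theta_j\to\Theta$ locally in $L^2_{t,x}$ and $\partial_t\Theta_j\rightharpoonup\partial_t\Theta$. For $\varphi\in C_c((0,T)\times\Omega)$, we can pass to the limit in
\[
\iint\Theta_j\,\varphi\,J_j\,dx\,dt=\iint\theta_j\,\varphi(t,X_j^{-1})\,dy\,dt,
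\]
and this shows that $\Theta=\theta(t,X)$. We can also pass to the limit in \eqref{heat}, for smooth compactly supported test functions, after writing its right-hand side in Lagrangian variables. By uniqueness, $\theta$ is the temperature associated with $w$.

It follows that $F_j\rightharpoonup F$ in $L^2_{t,x}$. By the uniqueness part of Lemma \ref{lem:lin}, every weak limit point of $\Psi(w_j)$ equals $\Psi(w)$.
\end{proof}

\subsection{Return to Eulerian variables}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w$ be the fixed point, so that \eqref{mom} and \eqref{heat} hold. The statements about $G(t)$ are in Lemma \ref{lem:geo}. It remains to define $u$ in $G(t)$ and to check Definition \ref{adm}.

\smallskip\noindent\underline{The velocity in the cavity}:
The jump of $v$ across $\Gamma$ is $O(t^{1/2})$, by \eqref{Sk} and \eqref{wsup}. Therefore
\[
|v(x^+)-v(x^-)|\lesssim\|\nabla v\|_{L^\infty}|x^+-x^-|+t^{1/2}\qquad\text{for }x^\pm\in\overline{\Omega^\pm}.
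\]
By \eqref{sep}, $u(t)$ is Lipschitz on $\R^3\setminus G(t)$, with constant $O(t^{-1}+\|w\|_{H^3})$. We extend each component by McShane's formula and truncate it, so that $u$ remains bounded. Then
\[
\int_0^T\!\!\int_{G(t)}|\nabla u|^2\lesssim\int_0^Tt^{3/2}\big(t^{-2}+\|w\|_{H^3}^2\big)\,dt<\infty.
\]
Thus $u\in L^2_tH^1(\R^3)$. The other bounds in Definition \ref{adm} follow from \eqref{Bbounds} and Lemma \ref{lem:heat}.

\smallskip\noindent\underline{The balance laws}:
Let $\psi\in C_c^\infty([0,T)\times\R^3)$. The image of the measure $\rho_0\,dx$ under $X$ is $\rho\,dy$, and
\[
\partial_t\big(\psi(t,X)\big)=(\partial_t\psi+u\cdot\nabla\psi)(t,X).
\]
This gives the continuity equation. Next, multiply \eqref{mom} by $\psi(t,X)$ and integrate over $(0,T)\times\Omega$. There is no boundary term because $\Sigma N=0$. There is no contribution from the cavity, because $\rho=0$ and $\sigma=0$ there. We obtain the momentum equation on $\R^3$. Multiplying \eqref{mom} by $\psi(t,X)v$ instead gives
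\[
\partial_t\big(\tfrac12\rho|u|^2\big)+\dv\big(\tfrac12\rho|u|^2u\big)=\dv(\sigma u)-\sigma:\nabla u,
\]
while \eqref{heat} says that
\[
C_V\big(\partial_t(\rho\theta)+\dv(\rho\theta u)\big)-\kappa\Delta\theta=\sigma:\nabla u.
\]
The sum of these two identities is the energy equation. Finally, we take $\psi/\theta$ as test function in \eqref{heat} and use $\partial_t\log(\rho_0/J)=-(\dv u)(t,X)$. This gives \eqref{entropy} with equality.

\smallskip\noindent\underline{The radial case}:
By uniqueness of the profiles, $W$ is radial. By uniqueness in Lemmas \ref{lem:lin} and \ref{lem:heat}, $\Psi$ preserves the radial elements of $\cK$, so we may take the fixed point among them. Averaging the extension of $u$ over rotations makes it radial in $G(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonuniq}]
We may assume that $\Gamma$ is connected. The parallel surfaces $\Gamma_r=\{\xi+rn(\xi):\xi\in\Gamma\}$ satisfy \eqref{tension} for small $|r|$. Theorem \ref{thm:main} associates with each of them a solution on an interval $[0,T_r]$. For some $T>0$, uncountably many of the times $T_r$ exceed $T$. The corresponding solutions are distinct, since the surfaces are disjoint and each vacuum set lies within distance $O(t)$ of its surface.
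\end{proof}

\begin{rem}\label{rem:dense}
Let $\phi(y)=\phi_0(|y|)y/|y|$, where $\phi_0\in C_c^\infty(0,\infty)$, $\phi_0(1)=0$ and $\phi_0'(1)=1$. Adding $K\varepsilon\phi(x/\varepsilon)$ to $u_0$ increases $\sigma_0n\cdot n$ by $K(2\mu_0+\lambda_0)\rho_0^\alpha$ on the sphere $|x|=\varepsilon$. For $K$ large, independently of $\varepsilon$, condition \eqref{tension} holds on that sphere. The perturbation has size $O(\varepsilon^{5/2-r})$ in $H^r$.
\end{rem}

\section{Uniqueness in the absence of tension}\label{sec:uniq}

We now show that vacuum is the only obstruction to weak-strong uniqueness, and that in the radial class it cannot appear under compression.

\begin{thm}\label{thm:uniq}
Let $(\bar\rho,\bar u,\bar\theta)$ be a classical solution on $[0,T]$, and let $(\rho,u,\theta)$ be an admissible solution with the same data. The two coincide in each of the following cases:
\begin{enumerate}
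\item[(a)] $\rho$ is bounded away from zero;
\item[(b)] both solutions are radial, and $\bar\sigma e\cdot e<0$ on $[0,T]\times\R^3$.
\end{enumerate}
\end{thm}

At the origin, $\bar\sigma$ is a multiple of the identity, so $\bar\sigma e\cdot e$ is defined there by continuity. We use the relative energy method of Dafermos \cite{Da}, in the form given in \cite{FN}. The degeneracy of \eqref{law} produces one term that the method does not control. In case (b), we show that this term is a time derivative which the pressure absorbs.

\subsection{Set-up}
Bars denote quantities computed on the classical solution. Integrals are over $\R^3$, and constants may depend on the bounds for both solutions. Let $v=u-\bar u$, $\bar D=\partial_t+\bar u\cdot\nabla$, and
\[
\cE=\frac12\rho|v|^2+C_V\rho\Big(\theta-\bar\theta-\bar\theta\log\frac\theta{\bar\theta}\Big)+R\bar\theta\Big(\rho\log\frac\rho{\bar\rho}-\rho+\bar\rho\Big).
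\]
All unknowns are bounded, and $\cE\gtrsim1$ where $\rho\leq\frac12\inf\bar\rho$. Hence, pointwise,
\begin{equation}\label{equiv}
\cE\simeq|v|^2+(\theta-\bar\theta)^2+(\rho-\bar\rho)^2.
\end{equation}
For $0<\delta<\frac14\inf\bar\rho$, fix a continuous function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$.

\subsection{Relative energy estimate}

\begin{lem}\label{lem:rel}
For almost every $t\in(0,T)$,
\[
\int\cE(t)\leq C_\delta\int_0^t\!\!\int\cE+\int_0^t\!\!\int\chi(\rho)\,\bar\tau:\nabla v.
\]
\end{lem}

\begin{proof}
Let $\bar g=\bar\theta(\bar s-C_V-R)$, so that $d\bar g=\bar s\,d\bar\theta-\bar\rho^{-1}d\bar p$. We have
\[
\cE=E-\rho u\cdot\bar u+\rho\big(\tfrac12|\bar u|^2+\bar g\big)-\bar\theta\rho s+\bar p.
\]
We take the corresponding combination of \eqref{cNS} and \eqref{entropy}, whose coefficients are smooth, and we use $\bar\rho\bar D\bar u=\dv\bar\tau-\nabla\bar p$. This gives
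\[
\partial_t\cE+\dv\Big(\cE u+(p-\bar p)v-\tau v-\kappa(\theta-\bar\theta)\nabla\log\theta\Big)\leq R_1+R_2+R_3+R_4,
\]
where
\begin{align*}
R_1&=-\rho\,v\cdot(v\cdot\nabla\bar u)-\rho(s-\bar s)\,v\cdot\nabla\bar\theta,\\
R_2&=(1-\rho/\bar\rho)\bar D\bar p+(\bar p-p)\dv\bar u-\rho(s-\bar s)\bar D\bar\theta,\\
R_3&=\kappa\big(\nabla\bar\theta-\bar\theta\nabla\log\theta\big)\cdot\nabla\log\theta,\\
R_4&=-(\rho/\bar\rho)\,v\cdot\dv\bar\tau+\tau:\nabla\bar u-(\bar\theta/\theta)\Phi.
\end{align*}
The flux and the $R_i$ belong to $L^1_{t,x}$, and $\cE(0)=0$. We may therefore integrate over $(0,t)\times\R^3$.

\smallskip\noindent\underline{Bound on $R_1$ and $R_2$}:
By \eqref{equiv}, $R_1=O(\cE)$. Taylor's formula gives
\begin{align*}
\rho(s-\bar s)&=C_V\bar\rho\,(\theta/\bar\theta-1)-R(\rho-\bar\rho)+O(\cE),\\
p-\bar p&=\bar p\,(\theta/\bar\theta-1)+R\bar\theta(\rho-\bar\rho)+O(\cE).
\end{align*}
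Since $\bar D\bar p=R\bar\rho\bar D\bar\theta-\bar p\dv\bar u$, the terms of $R_2$ that are linear in $\rho-\bar\rho$ cancel. The temperature equation for the classical solution leaves
\begin{equation}\label{R2}
R_2=-(\theta/\bar\theta-1)(\kappa\Delta\bar\theta+\bar\Phi)+O(\cE).
\end{equation}

\smallskip\noindent\underline{Bound on $R_3$}:
With $L=\log(\theta/\bar\theta)$, we have $R_3=-\kappa\bar\theta|\nabla L|^2-\kappa\nabla\bar\theta\cdot\nabla L$. Thus $\int R_3\leq\kappa\int L\Delta\bar\theta$. This cancels the term of \eqref{R2} that contains $\Delta\bar\theta$, up to $O(\int\cE)$.

\smallskip\noindent\underline{Bound on $R_4$}:
The first term of $R_4$ has integral $\int\bar\tau:\nabla v+O(\int\cE)$. Let $m=\rho^\alpha$, $\bar m=\bar\rho^\alpha$ and $\omega=\bar\theta/\theta$. Let $\langle H,H'\rangle=S(H):H'$, a nonnegative symmetric form. Including the term of \eqref{R2} that contains $\bar\Phi$, we are left with
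\begin{align*}
\mathcal V&=\bar\tau:\nabla v+\tau:\nabla\bar u-\omega\Phi-(\omega^{-1}-1)\bar\Phi\\
&=-\omega m\langle\nabla v,\nabla v\rangle+\big(\bar m-m+2m(1-\omega)\big)\langle\nabla\bar u,\nabla v\rangle\\
&\qquad+\Big((m-\bar m)(1-\omega)-\bar m\frac{(1-\omega)^2}\omega\Big)\langle\nabla\bar u,\nabla\bar u\rangle.
\end{align*}
The last line is $O(\cE)$. Write the coefficient of $\langle\nabla\bar u,\nabla v\rangle$ as $\chi(\rho)\bar m+r$. We claim that $r^2\leq C_\delta\,m\,\cE$. If $\rho\leq\delta$, then $|r|\lesssim m$ and $\cE\gtrsim1$. If $\rho\geq\delta$, then $m\geq\delta^\alpha$ and $r^2\lesssim\cE$. This proves the claim, and the Cauchy-Schwarz inequality gives
\[
\mathcal V\leq\chi(\rho)\,\bar\tau:\nabla v+C_\delta\,\cE.\qedhere
\]
\end{proof}

\subsection{Absorption of the vacuum term}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
In case (a), $\chi(\rho)=0$ for small $\delta$, and Gronwall's lemma gives $\cE=0$.

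In case (b), write $\bar\tau=\tau_r\,e\otimes e+\tau_\perp(\Id-e\otimes e)$. The tensor $\bar\tau$ is smooth, and it is a multiple of the identity at the origin. Hence $\tau_r$ is Lipschitz in $(t,x)$ and $|\tau_\perp-\tau_r|\lesssim|x|$. Since $v$ is radial and bounded,
\[
\bar\tau:\nabla v=\tau_r\dv v+2(\tau_\perp-\tau_r)\frac{v\cdot e}{|x|}=\tau_r\dv u+O(1).
\]
Define
\[
\beta(\rho)=\rho\int_\rho^\infty\frac{\chi(r)}{r^2}\,dr,\qquad\beta(0)=1.
\]
This function is $C^1$, it vanishes for $\rho\geq2\delta$, and it satisfies $0\leq\beta\leq1$ and $\beta-\rho\beta'=\chi$. As $\rho$ is bounded and $u\in L^2_tH^1$, the DiPerna-Lions theory \cite{DL} gives
\[
\partial_t\beta(\rho)+\dv\big(\beta(\rho)u\big)=\chi(\rho)\dv u,\qquad\beta(\rho)|_{t=0}=0.
\]
We test this equation against $\tau_r$. Since $\chi(\rho)+\beta(\rho)\lesssim\cE$, Lemma \ref{lem:rel} becomes
\begin{equation}\label{last}
\int\cE(t)\leq\int\tau_r\,\beta(\rho)(t)+C_\delta\int_0^t\!\!\int\cE.
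\end{equation}

By assumption $\tau_r<\bar p$, and $\tau_r-\bar p\to-R\rho_\infty\theta_\infty$ at spatial infinity. So there is $\varepsilon\in(0,\frac12)$ such that $\tau_r\leq(1-2\varepsilon)\bar p$ everywhere. The last term of $\cE$ tends to $\bar p$ as $\rho\to0$. We can therefore choose $\delta$ so small that $\cE\geq(1-\varepsilon)\bar p$ wherever $\rho\leq2\delta$. Then
\[
\tau_r\,\beta(\rho)\leq\frac{1-2\varepsilon}{1-\varepsilon}\,\cE.
\]
The first term on the right of \eqref{last} is thus absorbed by the left-hand side, and Gronwall's lemma gives $\cE=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Part (i) is Theorem \ref{thm:uniq}(b). In part (ii), we may assume by continuity that $x_0\neq0$. We follow the classical solution up to time $t_0$, and we continue it by Theorem \ref{thm:main} with $\Gamma=\{|x|=|x_0|\}$.
\end{proof}

\end{document}
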